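\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\indicator}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[L\'evy--Khintchine random Laplacian matrices]{A Short Proof of Spectral Convergence for L\'evy--Khintchine Random Laplacian Matrices}
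\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_n=A_n-D_n$ be the Laplacian of a L\'evy--Khintchine random matrix $A_n$ with no Gaussian component. Under summability and tail assumptions, Campbell and O'Rourke showed that the empirical spectral measure of $L_n$ has a deterministic almost sure limit, described by the unique solution of a recursive distributional equation. Their proof passes through an unbounded random operator on an infinite tree.

We give a short proof of both statements that uses only finite matrices. Deleting an edge gives concentration, deleting a vertex gives the equation, and the Schwarz--Pick lemma gives uniqueness. The tail assumptions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_n=(A_{ij})_{i,j=1}^n$ be a real symmetric random matrix with zero diagonal, and let $D_n$ be the diagonal matrix of its row sums. This paper concerns the eigenvalues of the Laplacian
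\begin{equation}\label{eq:Laplacian}
L_n=A_n-D_n=-\sum_{i<j}A_{ij}(e_i-e_j)(e_i-e_j)^{\mathsf T}.
\end{equation}
We regard $A_{ij}$ as the weight of the edge $\{i,j\}$, and \emph{deleting} an edge means setting its weight to zero.

For Wigner matrices $A_n$, Bryc, Dembo, and Jiang \cite{BDJ} identified the limiting spectral measure of $L_n$ as the free convolution of the semicircle and Gaussian laws. Sparse random graphs were studied by Khorunzhy, Shcherbina, and Vengerovsky \cite{KSV} and by Bordenave and Lelarge \cite{BL}. Campbell and O'Rourke \cite{CO} treated a class that contains both sparse weighted graphs and heavy-tailed matrices of index $\alpha<1$. Their two main theorems are the subject of this paper.

The proof in \cite{CO}, which is the only one we know of, builds on work of Bordenave, Caputo, and Chafa\"i \cite{BCC} and Jung \cite{Jung}. It constructs an operator on a Poisson weighted infinite tree with loops, proves that this operator is essentially self-adjoint, and shows that $L_n$ converges to it locally, from one root and from two. A separate moment estimate gives tightness. Uniqueness for the resulting equation is obtained from a contraction on events where the spectral measures are localized, followed by an argument that removes the localization.

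None of these steps is needed below. We follow the law of a single diagonal entry of the resolvent of $L_n$. This law lives on a compact space, so it is enough to show that each of its limit points solves the equation and that there is at most one solution. Existence of a solution and tightness of the spectral measures then come for free.

Several ideas in the proof come from earlier work. Deriving a closed equation for the diagonal resolvent entries directly from the finite matrix is the cavity method, used for sparse and heavy-tailed matrices in \cite{KSV,BAG}. Huang and Landon \cite{HL} compare a Laplacian with the Laplacian of a minor, as we do. Working on a compact space of analytic functions, and contracting far from the real axis, is taken from \cite{BL}. Concentration of diagonal resolvent entries through a rank bound and a martingale appears in Bordenave and Guionnet \cite[Appendix C]{BG}. They reveal one row at a time; we reveal one edge at a time, since a row of $A_n$ affects the whole diagonal of $L_n$. Hyperbolic contraction of Green function recursions goes back at least to Froese, Hasler, and Spitzer \cite{FHS}.

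\subsection{L\'evy--Khintchine matrices}
The following class was introduced by Jung \cite{Jung}.

\begin{definition}\label{def:LK}
Let $\sigma\geq0$ and $b\in\RR$, and let $m$ be a measure on $\RR\setminus\{0\}$ with $\int (x^2\wedge1)\,dm(x)<\infty$. For each $n$, let $A_n=(A_{ij}^{(n)})$ be an $n\times n$ real symmetric matrix with zero diagonal and i.i.d.\ entries above the diagonal. We call $\{A_n\}$ a \emph{L\'evy--Khintchine ensemble with characteristics $(\sigma^2,b,m)$} if $\sum_jA_{1j}^{(n)}$ converges in distribution to the law with characteristic function
\[
t\mapsto\exp\left(-\frac{\sigma^2t^2}{2}+\ii bt+\int\Big(e^{\ii tx}-1-\frac{\ii tx}{1+x^2}\Big)dm(x)\right).
\]
\end{definition}

We drop the superscript $(n)$ and write $\xi_n$ for a random variable distributed as an off-diagonal entry of $A_n$.

\subsection{Notation}
We write $\Rightarrow$ for weak convergence and for convergence in distribution, $\cL(X)$ for the law of $X$, and $\nu(f)=\int f\,d\nu$. The Stieltjes transform of a finite positive measure $\mu$ on $\RR$ is $s_\mu(z)=\int(x-z)^{-1}d\mu(x)$, for $z$ in the open upper half-plane $\CC_+$. The letter $\eta$ always denotes $\Im z$.

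For an $n\times n$ real symmetric matrix $M$ with eigenvalues $\lambda_1,\dots,\lambda_n$, let
\[
\mu_M=\frac1n\sum_{k=1}^n\delta_{\lambda_k},\qquad r_k(M):z\mapsto\big((M-z)^{-1}\big)_{kk}.
\]
By the spectral theorem, each $r_k(M)$ is the Stieltjes transform of a probability measure, and $s_{\mu_M}=\frac1n\sum_kr_k(M)$. The points of a Poisson process are listed as a sequence $y=(y_j)_{j\geq1}$, padded with zeros if there are finitely many.

\section{Main results}

From now on $\{A_n\}$ is a L\'evy--Khintchine ensemble with characteristics $(0,b,m)$. The matrices are defined on a common probability space, and their joint distribution for different $n$ is arbitrary.

\begin{definition}
The ensemble satisfies Condition \textbf{C0} if
\begin{equation}\label{eq:summable}
\int(|x|\wedge1)\,dm(x)<\infty
\end{equation}
and, for every $\delta>0$,
\begin{equation}\label{eq:small}
\lim_{\eps\to0}\limsup_{n\to\infty}\PP\Big(\sum_{j<n}|A_{jn}|\indicator{|A_{jn}|\leq\eps}>\delta\Big)=0.
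\end{equation}
\end{definition}

\begin{remark}\label{rem:C1}
The hypothesis in \cite{CO}, called Condition \textbf{C1}, has three parts. The first is \eqref{eq:summable}. The second is that almost surely
\[
\lim_{k\to\infty}\sup_{n>k}\sum_{i>k}V_{i,n}=0,
\]
where $V_{1,n}\geq V_{2,n}\geq\cdots$ is the decreasing rearrangement of $|A_{2n}|,\dots,|A_{nn}|$. The third bounds $m(\{|x|\geq t\})$ and $n\PP(|\xi_n|\geq t)$ by a negative power of $t$.

For every $k$, the sum in \eqref{eq:small} is at most $(k+1)\eps+\sum_{i>k}V_{i,n}$. Letting $\eps\to0$ and then $k\to\infty$ shows that the first two parts of \textbf{C1} already imply \textbf{C0}.
\end{remark}

Under Condition \textbf{C1}, the next two statements are Theorems 2.3 and 2.4 of \cite{CO}.\footnote{Numbering refers to the arXiv version of October 2022. The argument in Section 6.1 of that version ends with $L^1$ convergence of the Stieltjes transforms. Here almost sure convergence comes from Lemma \ref{lem:concentration}.}

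\begin{theorem}[Convergence of the empirical spectral measure]\label{thm:ESM}
Assume Condition \textbf{C0}. There is a deterministic probability measure $\mu_m$, depending only on $m$, such that $\mu_{L_n}\Rightarrow\mu_m$ almost surely.
\end{theorem}

\begin{theorem}[Recursive distributional equation]\label{thm:RDE}
Assume Condition \textbf{C0}. There is exactly one law on the Stieltjes transforms of probability measures such that a random function $s_\varnothing$ with this law satisfies
\begin{equation}\label{eq:RDE}
\big(s_\varnothing(z)\big)_{z\in\CC_+}\overset{d}{=}\Bigg(-\Big(z+\sum_{j\geq1}\frac{y_j}{1-y_js_j(z)}\Big)^{-1}\Bigg)_{z\in\CC_+}.
\end{equation}
Here $y$ is a Poisson process with intensity $m$, and $s_1,s_2,\dots$ are i.i.d.\ copies of $s_\varnothing$, independent of $y$. Moreover, $s_{\mu_m}(z)=\EE s_\varnothing(z)$ for all $z\in\CC_+$.
\end{theorem}

\subsection{Outline}
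Section \ref{sec:space} writes \eqref{eq:RDE} as a fixed point equation on a compact space. Section \ref{sec:resolvent} describes how the resolvent depends on one edge and on one vertex. Section \ref{sec:limit} shows that the limit points of $\cL(r_n(L_n))$ are fixed points. Section \ref{sec:unique} proves uniqueness and then both theorems. The textbook facts we use are stated in the appendix. No result of \cite{CO} is used.

\section{The space of Stieltjes transforms}\label{sec:space}

Let $\cS$ be the set of Stieltjes transforms of positive measures of mass at most one, and let $\cS_1\subset\cS$ correspond to mass exactly one. With the topology of locally uniform convergence, $\cS$ is compact (Lemma \ref{lem:Stieltjes}). Each $s\in\cS$ satisfies $|s(z)|\leq1/\eta$, and either vanishes identically or maps $\CC_+$ into $\CC_+$.

By dominated convergence, we can fix $\eta_0\geq1$ such that
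\begin{equation}\label{eq:kappa}
\kappa:=\int\Big(1\wedge\frac{4x^2}{\eta_0^2}\Big)dm(x)<1.
\end{equation}
For $s,t\in\cS$, set
\[
d(s,t)=\int_{\eta_0}^{\eta_0+1}|s(\ii\eta)-t(\ii\eta)|\,d\eta.
\]
By the identity theorem, $d$ is a metric. It is continuous on the compact space $\cS\times\cS$, so it induces the topology of $\cS$. By the Stone--Weierstrass theorem, the $d$-Lipschitz functions are dense in $C(\cS)$, and so are the polynomials in the variables $\Re s(z)$, $\Im s(z)$, $z\in\CC_+$. In particular, random elements of $\cS$ converge in distribution as soon as their finite-dimensional distributions do.

For a summable real sequence $y$ and a sequence $\bs=(s_j)_{j\geq1}$ in $\cS$, define
\[
\Phi(y,\bs)(z)=-\Big(z+\sum_{j\geq1}\frac{y_j}{1-y_js_j(z)}\Big)^{-1}.
\]
The $j$-th term of the series has imaginary part $y_j^2\Im s_j(z)/|1-y_js_j(z)|^2\geq0$, and it has modulus at most $2|y_j|$ if $|y_j|\leq\eta/2$. Hence the series converges locally uniformly, $\Phi(y,\bs)$ maps $\CC_+$ analytically into itself, and $\ii\eta\,\Phi(y,\bs)(\ii\eta)\to-1$ as $\eta\to\infty$. By Lemma \ref{lem:Stieltjes},
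\begin{equation}\label{eq:mass}
\Phi(y,\bs)\in\cS_1.
\end{equation}

By \eqref{eq:summable} and Lemma \ref{lem:Campbell}, a Poisson process $y$ with intensity $m$ is almost surely summable. For a probability measure $\nu$ on $\cS$, let $T\nu=\cL(\Phi(y,\bs))$, where the $s_j$ are i.i.d.\ with law $\nu$ and independent of $y$. By \eqref{eq:mass}, every fixed point of $T$ is carried by $\cS_1$. The fixed points of $T$ are therefore exactly the solutions of \eqref{eq:RDE}.

\section{Resolvent identities and concentration}\label{sec:resolvent}

\subsection{Deleting an edge}

\begin{lemma}\label{lem:edge}
Let $M$ be an $n\times n$ real symmetric matrix, and let $\widetilde M=M-xvv^{\mathsf T}$ with $x\in\RR$ and $v=e_i-e_j$. Then
\[
\sum_{k=1}^nd\big(r_k(M),r_k(\widetilde M)\big)\leq2(|x|\wedge1).
\]
\end{lemma}

\begin{proof}
Let $z=\ii\eta$ with $\eta\geq1$. Both resolvents have norm at most one, so
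\[
(\widetilde M-z)^{-1}-(M-z)^{-1}=x(M-z)^{-1}vv^{\mathsf T}(\widetilde M-z)^{-1}
\]
has norm at most $2\wedge2|x|$. This matrix has the form $pq^{\mathsf T}$ for vectors $p$ and $q$, and $\sum_k|p_kq_k|\leq\|p\|\|q\|=\|pq^{\mathsf T}\|$. Now integrate over $\eta\in[\eta_0,\eta_0+1]$.
\end{proof}

Consider the random probability measure on $\cS$ given by
\[
\nu_n=\frac1n\sum_{k=1}^n\delta_{r_k(L_n)}.
\]
The law of $L_n$ is invariant under relabeling the vertices, so $\EE\nu_n=\cL(r_n(L_n))$.

\begin{lemma}\label{lem:concentration}
Almost surely, $\nu_n(f)-\EE\nu_n(f)\to0$ for all $f\in C(\cS)$.
\end{lemma}

\begin{proof}
Since $C(\cS)$ has a countable dense set of Lipschitz functions, it suffices to treat one real $1$-Lipschitz function $f$. Put $F=n\nu_n(f)$. List the entries of $A_n$ above the diagonal as $X_1,\dots,X_{\binom n2}$, and let $\EE_l$ denote expectation conditional on $X_1,\dots,X_l$. Let $F_l$ be the value of $F$ after $X_l$ is replaced by zero. Then $|F-F_l|\leq2(|X_l|\wedge1)$ by Lemma \ref{lem:edge}. Since $F_l$ does not involve $X_l$,
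\[
\Delta_l:=\EE_lF-\EE_{l-1}F=\EE_l(F-F_l)-\EE_{l-1}(F-F_l).
\]
Thus $|\Delta_l|\leq4$ and $\EE_{l-1}\Delta_l^2\leq4\EE(\xi_n^2\wedge1)\leq C/n$, where $C>0$ is independent of $n$ by Lemma \ref{lem:array}.

As $e^u\leq1+u+u^2$ for $|u|\leq1$, we get $\EE_{l-1}e^{\theta\Delta_l}\leq e^{C\theta^2/n}$ for $|\theta|\leq1/4$. Multiplying over $l$ gives $\EE e^{\theta(F-\EE F)}\leq e^{C\theta^2n}$. For $\delta>0$ and $\theta=\frac14\wedge\frac{\delta}{2C}$, Markov's inequality yields
\[
\PP(|F-\EE F|>\delta n)\leq2e^{-\theta\delta n/2}.
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Deleting a vertex}

\begin{lemma}\label{lem:vertex}
Let $M'$ be an $(n-1)\times(n-1)$ real symmetric matrix, let $k<n$, and let $w_1,\dots,w_k$ be nonzero real numbers. Set
\[
M=(M'\oplus0)-\sum_{j=1}^kw_j(e_j-e_n)(e_j-e_n)^{\mathsf T}.
\]
Let $W=\diag(w_1,\dots,w_k)$, let $\Gamma(z)$ be the upper left $k\times k$ block of $(M'-z)^{-1}$, and let $\mathbf 1\in\RR^k$ be the vector of ones. Then
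\begin{equation}\label{eq:vertex}
r_n(M)(z)=-\Big(z+\mathbf 1^{\mathsf T}\big(W^{-1}-\Gamma(z)\big)^{-1}\mathbf 1\Big)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $W^{-1}-\Gamma(z)$ is invertible because $\Gamma(z)$ has positive definite imaginary part. Let $\psi=(M-z)^{-1}e_n$, write $\psi=(\psi',\psi_n)$, and put $u_j=w_j(\psi_j-\psi_n)$ for $j\leq k$. The equation $(M-z)\psi=e_n$ reads
\[
(M'-z)\psi'=\sum_{j=1}^ku_je_j,\qquad \mathbf 1^{\mathsf T}u-z\psi_n=1.
\]
The first equation gives $\psi_j=(\Gamma(z)u)_j$ for $j\leq k$, so $(W^{-1}-\Gamma(z))u=-\psi_n\mathbf 1$. Substituting for $u$ in the second equation gives \eqref{eq:vertex}, since $\psi_n=r_n(M)(z)$.
\end{proof}

\section{Limit points of the resolvent}\label{sec:limit}

\begin{proposition}\label{prop:limit}
If $\cL(r_n(L_n))\Rightarrow\nu$ along a subsequence, then $\nu=T\nu$.
\end{proposition}

\begin{proof}
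All limits in $n$ are taken along the subsequence. By Lemma \ref{lem:concentration}, $\nu_n\Rightarrow\nu$ almost surely. Let $\bs=(s_j)$ be i.i.d.\ with law $\nu$, and let $y$ be an independent Poisson process with intensity $m$. We show that $r_n(L_n)\Rightarrow\Phi(y,\bs)$.

Let $L'$ be the Laplacian of the upper left $(n-1)\times(n-1)$ block of $A_n$. It is independent of $(A_{jn})_{j<n}$, and its law is invariant under relabeling the vertices.

\medskip
\emph{Step 1: a fixed block of $(L'-z)^{-1}$.} Deleting all edges at the vertex $n$ turns $L_n$ into $L'\oplus0$. Apply Lemma \ref{lem:edge} to each of these $n-1$ edges and take expectations. By symmetry and Lemma \ref{lem:array}, for each $j<n$,
\[
\EE\, d\big(r_j(L_n),r_j(L')\big)\leq2\EE(|\xi_n|\wedge1)=O(n^{-1/2}).
\]
Fix $k$ and Lipschitz functions $f_1,\dots,f_k$ on $\cS$. Then
\[
\EE\prod_{j=1}^kf_j(r_j(L'))=\EE\prod_{j=1}^kf_j(r_j(L_n))+o(1)=\EE\prod_{j=1}^k\nu_n(f_j)+o(1)\longrightarrow\prod_{j=1}^k\nu(f_j).
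\]
The second equality is the usual one for exchangeable variables \cite{Sznitman}. On expanding $\prod_j\nu_n(f_j)$, all $k$-tuples of distinct indices contribute the same expectation, and the other $k$-tuples form a fraction $O(1/n)$. Hence $(r_j(L'))_{j\leq k}\Rightarrow(s_j)_{j\leq k}$.

Each row of $(L'-z)^{-1}$ has Euclidean norm at most $1/\eta$. By symmetry, each off-diagonal entry therefore has mean square at most $1/((n-2)\eta^2)$. Consequently the upper left $k\times k$ block $\Gamma(z)$ of $(L'-z)^{-1}$ satisfies
\begin{equation}\label{eq:block}
\Gamma(z)\Rightarrow\diag(s_1(z),\dots,s_k(z)),
\end{equation}
jointly for any finite set of points $z\in\CC_+$.

\medskip
\emph{Step 2: the large edges at the vertex $n$.} Fix $\eps>0$ with $m(\{-\eps,\eps\})=0$. Let $m_\eps$ be the restriction of $m$ to $\{|x|>\eps\}$, and let $\lambda<\infty$ be its mass. Let $L_n^\eps$ be obtained from $L_n$ by deleting the edges $\{j,n\}$ with $|A_{jn}|\leq\eps$. The number of edges remaining at $n$ is binomial, and by Lemma \ref{lem:array} its law converges to the Poisson law with mean $\lambda$.

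Condition on this number being $k$ and on the set of endpoints of these edges. If $k=0$, then $r_n(L_n^\eps)(z)=-1/z$, and this is the only case that matters when $\lambda=0$. Otherwise, by symmetry, we may take the endpoints to be $1,\dots,k$. The weights $w_1,\dots,w_k$ are then i.i.d.\ and independent of $L'$, and by Lemma \ref{lem:array} their law converges weakly to $m_\eps/\lambda$.

The right side of \eqref{eq:vertex} is continuous in $(W,\Gamma(z))$ at every point where $W$ is invertible and $\Gamma(z)=\diag(s_1(z),\dots,s_k(z))$. Indeed, at such a point $W^{-1}-\Gamma(z)$ is diagonal with nonzero entries, and the outer bracket has imaginary part at least $\eta$. So Lemma \ref{lem:vertex}, \eqref{eq:block}, and the continuous mapping theorem show that, under the conditioning, $r_n(L_n^\eps)$ converges in distribution to
\[
z\mapsto-\Big(z+\sum_{j=1}^k\frac{x_j}{1-x_js_j(z)}\Big)^{-1},
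\]
where the $x_j$ are i.i.d.\ with law $m_\eps/\lambda$ and independent of $\bs$. A Poisson$(\lambda)$ number of such points is a Poisson process with intensity $m_\eps$. Averaging over $k$ therefore gives
\[
r_n(L_n^\eps)\Rightarrow\Phi(y^\eps,\bs),\qquad\text{where }y_j^\eps=y_j\indicator{|y_j|>\eps}.
\]

\medskip
\emph{Step 3: the small edges.} By Lemma \ref{lem:edge},
\[
d\big(r_n(L_n),r_n(L_n^\eps)\big)\leq2\sum_{j<n}|A_{jn}|\indicator{|A_{jn}|\leq\eps},
\]
and the right side is controlled by \eqref{eq:small}. Also $\Phi(y^\eps,\bs)\to\Phi(y,\bs)$ almost surely as $\eps\to0$, because the series defining $\Phi$ converges absolutely and locally uniformly. Lemma \ref{lem:approx} now gives $r_n(L_n)\Rightarrow\Phi(y,\bs)$, that is, $\nu=T\nu$.
\end{proof}

\section{Uniqueness and the proof of Theorems \ref{thm:ESM} and \ref{thm:RDE}}\label{sec:unique}

\subsection{Uniqueness}
In the Euclidean distance, the obstacle to a contraction is that $1-y_js_j(z)$ can be small when $y_j$ is large. The obstacle disappears in the pseudo-hyperbolic metric on $\CC_+$,
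\[
\rho(u,v)=\frac{|u-v|}{|u-\bar v|}<1,
\]
which no analytic self-map of $\CC_+$ can expand (Lemma \ref{lem:Pick}). Note that
\begin{equation}\label{eq:compare}
|s(z)-t(z)|\leq\frac2\eta\,\rho(s(z),t(z))\qquad\text{for }s,t\in\cS_1.
\end{equation}

\begin{lemma}\label{lem:contraction}
If $y$ is summable and $\bs,\bt$ are sequences in $\cS_1$, then for all $z\in\CC_+$,
\[
\rho\big(\Phi(y,\bs)(z),\Phi(y,\bt)(z)\big)\leq\sum_{j\geq1}\Big(1\wedge\frac{4y_j^2}{\eta^2}\Big)\rho(s_j(z),t_j(z)).
\]
\end{lemma}

\begin{proof}
Suppose first that $\bs$ and $\bt$ differ only in the $j$-th place. Write $u=s_j(z)$ and $v=t_j(z)$. The two values of $\Phi$ are $-1/h(u)$ and $-1/h(v)$, where
\[
h(w)=\zeta+\frac{y_j}{1-y_jw}
\]
for some $\zeta$ with $\Im\zeta\geq\eta$. The map $w\mapsto-1/w$ preserves $\rho$, so we must bound $\rho(h(u),h(v))$. Since $h$ is analytic on $\CC_+$ and $\Im h\geq\eta$, Lemma \ref{lem:Pick} gives $\rho(h(u),h(v))\leq\rho(u,v)$. This is the required bound when $|y_j|>\eta/2$. When $|y_j|\leq\eta/2$, both $|1-y_ju|$ and $|1-y_jv|$ are at least $1/2$, and \eqref{eq:compare} gives
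\[
\rho(h(u),h(v))\leq\frac{|h(u)-h(v)|}{2\eta}=\frac{y_j^2|u-v|}{2\eta|1-y_ju||1-y_jv|}\leq\frac{4y_j^2}{\eta^2}\rho(u,v).
\]
In general, replace $s_1,\dots,s_k$ by $t_1,\dots,t_k$ one at a time, apply the triangle inequality, and let $k\to\infty$.
\end{proof}

\begin{proposition}\label{prop:unique}
The map $T$ has at most one fixed point.
\end{proposition}

\begin{proof}
Let $\nu$ and $\nu'$ be fixed points; both are carried by $\cS_1$. Start from any coupling $(s^0,t^0)$ of them. Given a coupling $(s^k,t^k)$, take i.i.d.\ copies $(s_j,t_j)$ of it and an independent Poisson process $y$ with intensity $m$, and set
\[
(s^{k+1},t^{k+1})=(\Phi(y,\bs),\Phi(y,\bt)).
\]
This is again a coupling of $\nu$ and $\nu'$. If $\eta\geq\eta_0$, then Lemma \ref{lem:contraction}, Lemma \ref{lem:Campbell}, and \eqref{eq:kappa} give
\[
\EE\rho(s^{k+1}(z),t^{k+1}(z))\leq\kappa\,\EE\rho(s^k(z),t^k(z)).
\]
Since $\rho<1$, it follows from \eqref{eq:compare} that $\EE\,d(s^k,t^k)\leq2\kappa^k\to0$. Hence $\nu(f)=\nu'(f)$ for every Lipschitz function $f$, and $\nu=\nu'$.
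\end{proof}

\subsection{Proof of Theorems \ref{thm:ESM} and \ref{thm:RDE}}
Since $\cS$ is compact, every subsequence of $\EE\nu_n=\cL(r_n(L_n))$ has a weakly convergent subsequence. By Propositions \ref{prop:limit} and \ref{prop:unique}, $T$ has exactly one fixed point $\nu_m$, and $\EE\nu_n\Rightarrow\nu_m$. Thus \eqref{eq:RDE} has a unique solution, which depends only on $m$.

Let $s_\varnothing$ have law $\nu_m$. By \eqref{eq:mass}, it is the Stieltjes transform of a random probability measure $\mu_\varnothing$. Define $\mu_m=\EE\mu_\varnothing$. This is a probability measure, and $s_{\mu_m}=\EE s_\varnothing$.

By Lemma \ref{lem:concentration}, $\nu_n\Rightarrow\nu_m$ almost surely. Evaluation at a point of $\CC_+$ is continuous on $\cS$. So almost surely, for all $z\in\CC_+$,
\[
s_{\mu_{L_n}}(z)=\int_{\cS}s(z)\,d\nu_n(s)\longrightarrow\int_{\cS}s(z)\,d\nu_m(s)=s_{\mu_m}(z).
\]
By Lemma \ref{lem:Stieltjes}, $\mu_{L_n}\Rightarrow\mu_m$ almost surely. \qed

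\appendix

\section{Additional lemmas}

The first lemma is part of the classical convergence criterion for sums of i.i.d.\ triangular arrays.

\begin{lemma}[See Corollary 15.16 in \cite{Kallenberg}]\label{lem:array}
In the setting of Definition \ref{def:LK}, we have $\sup_nn\EE(\xi_n^2\wedge1)<\infty$. Moreover, if $\eps>0$ and $m(\{-\eps,\eps\})=0$, then the restriction of $n\PP(\xi_n\in\cdot)$ to $\{|x|>\eps\}$ converges weakly to the restriction of $m$ to that set.
\end{lemma}

\begin{lemma}[See Appendix B in \cite{BS} and Chapter 3 in \cite{MS}]\label{lem:Stieltjes}
\leavevmode
\begin{enumerate}[(i)]
\item An analytic function $s:\CC_+\to\CC_+$ with $\ii\eta\,s(\ii\eta)\to-1$ as $\eta\to\infty$ is the Stieltjes transform of a probability measure.
\item For positive measures of mass at most one, vague convergence is equivalent to pointwise convergence of the Stieltjes transforms, and also to their locally uniform convergence. In particular, $\cS$ is compact by Helly's theorem. If the measures and their limit are probability measures, the convergence is weak.
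\end{enumerate}
\end{lemma}

\begin{lemma}[Campbell's formula, Section 3.2 in \cite{Kingman}]\label{lem:Campbell}
Let $y$ be a Poisson process with intensity $m$, and let $g\geq0$ be measurable with $g(0)=0$. Then $\EE\sum_jg(y_j)=\int g\,dm$. If $\int(g\wedge1)\,dm<\infty$, then $\sum_jg(y_j)$ is almost surely finite.
\end{lemma}

\begin{lemma}[Theorem 3.2 in \cite{Billingsley}]\label{lem:approx}
Let $Z_n$, $Z_n^\eps$, $Z^\eps$, and $Z$ be random elements of a separable metric space with metric $d$, where $\eps$ runs through a sequence tending to zero. Suppose that $Z_n^\eps\Rightarrow Z^\eps$ for each $\eps$, that $Z^\eps\Rightarrow Z$, and that
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\PP(d(Z_n,Z_n^\eps)>\delta)=0
\]
for every $\delta>0$. Then $Z_n\Rightarrow Z$.
\end{lemma}

\begin{lemma}[Schwarz--Pick, see Section I.1 in \cite{Garnett}]\label{lem:Pick}
The function $\rho(u,v)=|u-v|/|u-\bar v|$ is a metric on $\CC_+$. Every analytic map $h:\CC_+\to\CC_+$ satisfies $\rho(h(u),h(v))\leq\rho(u,v)$.
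\end{lemma}

\end{document}
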